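# Tight Approximation Trade-offs for Metric Dilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph on the $n$ points of a metric space has dilation at most $t$ if every graph distance is at most $t$ times the metric distance. **Dilation $t$-Augmentation** asks whether this can be achieved by adding $k$ edges. We study how many edges an efficient algorithm must add to a yes-instance to come within a given factor of $t$. The best known trade-off, that of the greedy algorithm, is dilation $2rt$ with $O(k^{1+1/r})$ edges. We prove the following.

- Greedy is not optimal. Dilation $rt+r-1$ is achievable in polynomial time with $O(rk^{1+1/r}\log^2 n)$ edges. For fixed $r\ge3$, an FPT algorithm replaces $\log^2 n$ by $O(\log k)$ and loses only a factor $1+\varepsilon$ in dilation.
- The new trade-off is optimal. Assuming ETH and the Erdős girth conjecture, no FPT algorithm reaches dilation $(r+1)t-O(r^2)$ with $k^{1+1/r-\varepsilon}$ edges, even in the metric of an unweighted graph. ETH alone excludes a constant-factor loss in both criteria.
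- With $k$ edges, or $O(k)$ edges, the best dilation that an FPT algorithm can guarantee as a function of $t$ is $\Theta(t^2)$, assuming ETH.

## 1 Introduction

Let $(V,d)$ be a metric space with $n$ points. A graph $G=(V,E)$ is *embedded* in it if each edge $uv$ has length $d(u,v)$. The *dilation* of $G$ is the largest ratio $d_G(u,v)/d(u,v)$, where $d_G$ is the shortest-path distance. Graphs of small dilation are called spanners [20]. Narasimhan and Smid [18, p. 474, Problem 9] asked for an efficient way to choose $k>1$ new edges that minimize, exactly or approximately, the dilation of a given geometric graph. The decision version is as follows.

> **Dilation $t$-Augmentation**
>
> **Input:** A metric space $(V,d)$, a graph $G$ embedded in it, and an integer $k$.
>
> **Question:** Is there a set $S$ of at most $k$ edges such that $G+S$ has dilation at most $t$?

The problem is NP-hard [13]. Gudmundsson and Wong [14] approximate the dilation within a factor $O(k)$. Buchin, Buchin, Gudmundsson and Wong [7] let the algorithm exceed the budget. They show that a greedy algorithm reaches dilation $2rt$ with $O(k^{1+1/r})$ edges, and that this analysis is tight under the girth conjecture. They also reach dilation $t$ with $k^{O(1)}\log n$ edges, and prove it W[1]-hard to reach $(2-\varepsilon)t$ with $h(k)$ edges for any computable $h$. They ask whether the greedy trade-off can be beaten.

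Banik, Fomin, Golovach, Inamdar, Jana and Saurabh [5] studied the exact parameterized complexity when $d$ is the metric of an unweighted graph $\Gamma$. They found tractable cases for sparse inputs, proved W[1]-hardness for $t=3$ even when $G$ is a star forest, and proposed FPT approximation as the next question. The lower bounds above leave room for an algorithm that reaches dilation $2t$ with $O(k)$ edges. Both lines of work thus lead to one question.

> *How many edges must an efficient algorithm add to come within a factor $\rho$ of the dilation achievable with $k$ edges?*

### 1.1 Our Model, Results, and Methods

Our algorithms work in every metric and receive $t\ge1$ as input. Their guarantees concern yes-instances; trying geometrically increasing values of $t$ gives the optimization versions. Our lower bounds hold in the restricted model of [5], with $t$ a fixed integer. FPT means time $f(k)n^{O(1)}$ for a computable $f$.

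Let $\gamma_r(k)$ be the maximum number of edges in a $k$-vertex graph of girth at least $2r+2$. The Erdős girth conjecture says that $\gamma_r(k)=\Omega(k^{1+1/r})$. It is known for $r=1,2,3,5$ (see [6, 21]), and random graphs give $\gamma_r(k)=\Omega(k^{1+1/(2r)})$ for all $r$.

1. **Algorithms.** For large $t$, we halve the dilation of greedy with essentially the same number of edges. In Euclidean spaces of fixed dimension, we reach dilation $(3+\varepsilon)t$ with $O(k\log^3k)$ edges.
2. **Matching lower bounds.** Under ETH and the girth conjecture, the number of edges an FPT algorithm needs for dilation $\rho t+O(1)$ has exponent exactly $1+1/\lfloor\rho\rfloor$ in $k$, for every non-integer $\rho>3$. For $3<\rho<4$ and $5<\rho<6$ the conjecture is not needed. For $2\le\rho<3$ the exponent is exactly $2$.
3. **A quadratic threshold.** Dilation $2t^2+t$ is achievable in FPT time with no extra edges. Under ETH, dilation $t^2/8-O(t)$ requires $k^{1+\Omega(1/t)}$ edges.

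| Dilation | Added edges | Complexity |
|---|---|---|
| $2t^2+t$ | $k$ | FPT (Section 2) |
| $rt+r-1$ | $O(rk^{1+1/r}\log^2n)$ | polynomial (Section 3) |
| $(r+2)t+r-1$ | $O(rk^{1+1/r}\log^2k)$ | polynomial (Section 3) |
| $(1+\varepsilon)(rt+r-1)$, $r\ge3$ | $O(\varepsilon^{-2}k^{1+1/r}\log(kr/\varepsilon))$ | FPT (Section 4) |
| $(r+1)(t-2r-5)$ | $\gamma_r(k)/k^{\varepsilon}$ | not FPT under ETH (Section 5) |
| below $3t-21$ | $k^{2-\varepsilon}$ | not FPT unless FPT = W[1] (Section 6) |

*Table 1: Trade-offs for yes-instances. Here $r$ is a positive integer.*

The algorithms rest on one observation. Suppose a solution repairs a pair $uv$. Then the points where the repairing path first enters and last leaves the solution are at distance at most $(t+1)d(u,v)/2$. Routing along a sparse spanner of these points therefore costs about $t/2$ per step, where greedy pays $t$. The points are unknown, so we replace them by linear programming in Section 3 and by branching in Section 4.

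The main lower bound places a constraint system on a graph of large girth, as Dinitz, Kortsarz and Raz [11] did for spanners. Each vertex holds an assignment to a small set of variables, as in Dinur and Manurangsi [12]. There are two difficulties. The sparsification in [11] uses a union bound over labelings, which is unavailable when the alphabet is much larger than any function of $k$. Moreover, a solution with relaxed dilation can change labels along a detour. We handle both with a percolation lemma that decodes an assignment from any sufficiently dense collection of detours.

**Notations.** Logarithms are binary, $[N]=\{1,\dots,N\}$, and $k\ge2$. For a pair $e=uv$ we write $|e|=d(u,v)$. An edge set $F$ *serves $e$ within $T$* if $d_{G+F}(u,v)\le T|e|$. We put $T_r=rt+r-1$. As observed in [5, Lemma 1], in the metric of an unweighted graph $\Gamma$ it suffices to serve the edges of $\Gamma$.

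## 2 Conflicts, Anchors, and Witnesses

In Sections 2–4 we fix a yes-instance and an unknown solution $S$. Let $A$ be the set of endpoints of $S$, so $|A|\le2k$. A pair $e=uv$ is a *conflict* if $d_G(u,v)>t|e|$.

For each conflict fix a shortest $u,v$-path in $G+S$. Let $a_e$ be the start of its first $S$-edge and $b_e$ the end of its last $S$-edge. These distinct points of $A$ are the *anchors* of $u$ and $v$ in $e$. Put
$$\lambda_e=d_G(u,a_e)+d_G(b_e,v),\qquad \mu_e=d(a_e,b_e).$$

**Lemma 1.** *Every conflict satisfies $\lambda_e+\mu_e\le t|e|$ and $\mu_e\le(t+1)|e|/2$.*

*Proof.* The chosen path has length at least $\lambda_e+\mu_e$, which gives the first inequality. The triangle inequality gives $\mu_e\le\lambda_e+|e|$. Add the two. ∎

The next lemma is a variant of the greedy arguments in [7, 14].

**Lemma 2.** *In polynomial time one can find a set $R_0$ of at most $2k^2$ conflicts with the following property. Every conflict $e=uv$ has a* witness *$f=u'v'\in R_0$, meaning that $|f|\le|e|$ and $d_G(u,u')+d_G(v,v')\le2t|e|$.*

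*Proof.* Scan the conflicts by increasing length, and insert each one that has no witness yet. If $e$ and an earlier member $f$ have the same pair of anchors, then, suitably oriented, their endpoints are at total $G$-distance at most $\lambda_e+\lambda_f\le2t|e|$. So the members of $R_0$ have distinct anchor pairs. ∎

Adding a witness of $e$ as an edge serves $e$ within $2t+1$. In particular, $G+R_0$ has dilation at most $2t+1$.

Now take one witness for each edge of $S$ that is a conflict. After adding these at most $k$ edges, every edge of $S$ is served within $2t+1$, so the dilation is at most $t(2t+1)$. Trying all subsets of $R_0$ of size at most $k$ gives our first result.

**Theorem 3.** *In time $2^{O(k\log k)}n^{O(1)}$ one can find at most $k$ edges that give dilation at most $2t^2+t$.*

## 3 Beating Greedy in Polynomial Time

Fix a target $T$. A *route* for a conflict $e=uv$ is a triple $(x,c,y)$ of points with
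$$\big(d_G(u,x)+d(x,c)\big)+\big(d(c,y)+d_G(y,v)\big)\le T|e|.$$
The two summands are its *left* and *right lengths*. A set $Z\subseteq V\times V$ *contains* the route if $(x,c),(y,c)\in Z$. In that case, adding the pairs of $Z$ as edges, and ignoring loops, serves $e$ within $T$.

A *two-hop $\sigma$-spanner* of a point set joins every two points $a,b$ by a path with at most two edges and length at most $\sigma d(a,b)$.

**Lemma 4.** *Suppose $A$ has a two-hop $\sigma$-spanner with $B$ edges, and let $T=t+(\sigma-1)(t+1)/2$. Then some set of at most $2B+2k$ pairs contains a route for every conflict.*

*Proof.* Take both orientations of the spanner edges and all pairs $(a,a)$ with $a\in A$. The spanner path from $a_e$ to $b_e$ gives a triple $(a_e,c,b_e)$ of total length at most $\lambda_e+\sigma\mu_e$. By Lemma 1, this is at most $T|e|$. ∎

We find routes one star at a time, using ideas from two-hop labeling [10] and junction trees [8, 9].

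**Lemma 5.** *Let $R$ be a set of at most $M$ conflicts, $M\ge2$. Suppose some set of $B$ pairs contains a route for each of them. In polynomial time one can find $O(B\log^2M)$ edges serving all of $R$ within $T$.*

*Proof.* Let $\ell=1+\ln M$, and suppose $M'$ conflicts are still unserved. Solve the linear program with nonnegative variables that minimizes $\sum z_{xc}$ subject to the following. Each unserved $e$ distributes one unit of flow $\phi_e$ over its routes, and
$$\sum_y\phi_e(x,c,y)\le z_{xc},\qquad\sum_x\phi_e(x,c,y)\le z_{yc}.$$
The optimum is at most $B$.

Let $w_{ec}$ be the flow of $e$ on routes with middle point $c$, and let $z_c=\sum_xz_{xc}$. By averaging, some $c$ has $\sum_ew_{ec}\ge z_cM'/B>0$. Sort these values as $w_1\ge w_2\ge\cdots$. Since $\sum_{j\le M}1/j\le\ell$, some $j$ satisfies
$$jw_j\ge\frac{z_cM'}{B\ell}.$$

Consider one of the first $j$ conflicts $e=uv$. Let $\theta$ be a flow-weighted median of the left lengths of its routes through $c$, and define
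$$X_e=\{x:d_G(u,x)+d(x,c)\le\theta\},\qquad Y_e=\{y:d(c,y)+d_G(y,v)\le T|e|-\theta\}.$$
Every triple in $X_e\times\{c\}\times Y_e$ is a route. At least half of the flow through $c$ has left length at most $\theta$, and at least half has left length at least $\theta$. Hence both sets have weight at least $w_j/2$ under $x\mapsto z_{xc}$.

These $2j$ sets therefore have a fractional hitting set of weight $h=2z_c/w_j$. Greedily choosing $\lceil h\ln4\rceil\le3h$ points hits all but a quarter of them. Join these points to $c$. This serves at least $j/2$ conflicts with at most $6jB\ell/M'$ edges, that is, at most $12B\ell/M'$ edges per conflict served. Repeating until none remain costs at most $12B\ell^2$ edges. ∎

Thorup and Zwick [21] show that every metric on $N$ points has a two-hop $(2r-1)$-spanner with $O(rN^{1+1/r})$ edges. For $\sigma=2r-1$, Lemma 4 gives $T=T_r$. We may apply Lemma 5 to all conflicts. Alternatively, we may apply it to $R_0$, and Lemma 2 then adds $2t$ to the dilation. This proves the following.

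**Theorem 6.** *For every integer $r\ge1$, one can find in polynomial time*

1. *$O(rk^{1+1/r}\log^2n)$ edges that give dilation at most $rt+r-1$;*
2. *$O(rk^{1+1/r}\log^2k)$ edges that give dilation at most $(r+2)t+r-1$.*

For fixed dimension and $\varepsilon>0$, any $N$ Euclidean points have a two-hop $(1+\varepsilon)$-spanner with $O(N\log N)$ edges [2]. The same argument therefore gives more in the setting of Narasimhan and Smid.

**Corollary 7.** *In Euclidean space of fixed dimension and for fixed $\varepsilon>0$, one can reach in polynomial time dilation $(1+\varepsilon)t$ with $O(k\log k\log^2n)$ edges, and dilation $(3+\varepsilon)t$ with $O(k\log^3k)$ edges.*

## 4 The Optimal Trade-off in FPT Time

We now remove the dependence on $n$ without paying the extra $2t$. Fix $r\ge3$ and $0<\varepsilon\le1$, and put $\delta=\varepsilon/12$.

The *level* of a conflict $e$ is the integer $s$ with $(1+\delta)^{s-1}<|e|\le(1+\delta)^s$. Its *type* consists of its level and its unordered anchor pair. Put $U_e=(t+1)(1+\delta)^s$. By Lemma 1,
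$$\lambda_e+|e|+\mu_e\le U_e,\qquad\mu_e\le U_e/2.\tag{1}$$

### 4.1 Serving All Conflicts of Known Types

Let $R$ be a set of conflicts, and let $W(R)$ be the set of their endpoints. Call two points $c,c'$ *equivalent* if, for every $f\in R$ and every endpoint $x$ of $f$, they give the same value of
$$\min\big\{\lceil d(x,c)/(\delta U_f)\rceil,\ \lceil2r/\delta\rceil+1\big\}.$$
Let $C(R)$ contain one point from each class. It is computable in polynomial time and has size $(r/\delta)^{O(|R|)}$. For equivalent points,
$$d(x,c)\le2rU_f\quad\Longrightarrow\quad d(x,c')\le d(x,c)+\delta U_f.\tag{2}$$

The next proof uses ball growing [3, 20] and contraction of smaller scales [17]. The choice of hubs is what yields the exact factor $r$.

**Lemma 8.** *There is a set $F$ of at most $B=O(\varepsilon^{-2}k^{1+1/r}\log(kr/\varepsilon))$ edges between $W(R)$ and $C(R)$ such that every $f\in R$ satisfies*
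$$d_{G+F}(a_f,b_f)\le\mu_f+(r-1+4r\delta)U_f.\tag{3}$$

*Proof.* Note that the right side of (3) is at most $2rU_f$. Let $\Lambda$ be the least integer with $(1+\delta)^\Lambda\ge4kr/\delta$. Group the conflicts of $R$ by their level modulo $\Lambda$ and by $\lfloor\mu_f/(\delta U_f)\rfloor$. There are $O(\Lambda/\delta)$ groups. We handle each with $O(k^{1+1/r})$ edges, treating its levels in increasing order.

*Clusters.* The conflicts at the current level share one value $U=U_f$. There is also a number $m\le U/2$ such that they all satisfy $m\le\mu_f\le m+\delta U$.

Form a graph on $A$ from the anchor pairs of the lower-level conflicts of the group, and call its components *clusters*. By induction, two points of a cluster are at distance at most $2k\cdot2rU(1+\delta)^{-\Lambda}\le\delta U$ in $G+F$, and hence also in $d$. A conflict with both anchors in one cluster thus already satisfies (3). The other conflicts of the current level form a multigraph $J$ on the clusters.

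*Stars.* While $J$ has an edge, pick a non-isolated root and let $\mathcal B_h$ be its ball of radius $h$. There are at most $2k$ clusters, so some $h\le r-1$ satisfies $|\mathcal B_{h+1}|\le(2k)^{1/r}|\mathcal B_h|$.

For each cluster $K\in\mathcal B_{h+1}$ choose a conflict $g$: its parent edge in a breadth-first tree or, for the root, any incident edge. The *hub* $x_K$ is the endpoint of $g$ whose anchor $a_K$ lies in $K$. Let $c$ be the anchor $a_K$ of the root.

Suppose $K$ has depth $j\ge1$. Travel from $a_K$ to $x_K$, across $g$, and on to the other anchor of $g$. By (1), this costs at most $U-m$. The remaining trip to $c$ passes through $j$ clusters and between the anchors of $j-1$ conflicts. Hence
$$d_G(a_K,x_K)+d(x_K,c)\le U+(j-2)m+(2j-1)\delta U.$$
For the root, the same trip through $g$ followed by a return to $c$ bounds the left side by $U$. In both cases $d(x_K,c)\le2rU$.

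Let $c'\in C(R)$ be equivalent to $c$, and add all edges $x_Kc'$. By (2), for each $j\ge2$, every anchor in a cluster of $\mathcal B_{h+1}$ of depth at most $j$ is now within
$$U+(j-2)m+(2j+1)\delta U$$
of $c'$ in $G+F$. An edge $f$ of $J$ that meets $\mathcal B_h$ has ends of depth at most $r-1$ and at most $r$. Since $r\ge3$ and $m\le U/2$,
$$d_{G+F}(a_f,b_f)\le m+2U+(2r-6)m+4r\delta U\le\mu_f+(r-1+4r\delta)U.$$
Delete $\mathcal B_h$ from $J$ and continue.

*Size.* If $J$ initially has $n_s$ non-isolated clusters, the level costs at most $(2k)^{1/r}n_s$ edges. The number of clusters then drops by at least $n_s/2$. So $\sum_sn_s\le4k$ within a group. ∎

**Lemma 9.** *This set $F$ serves within $(1+\varepsilon)T_r$ every conflict $e=uv$ whose type occurs in $R$.*

*Proof.* By (3) and Lemma 1,
$$\frac{d_{G+F}(u,v)}{|e|}\le t+(r-1+4r\delta)(1+\delta)(t+1)\le T_r+6r\delta(t+1)\le(1+12\delta)T_r.\qquad∎$$

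### 4.2 Finding the Types

Put $T=(1+\varepsilon)T_r$, so $T\ge3t$. Call a conflict $e$ *relevant* if $|f|\le|e|<3|f|$ for some $f\in R_0$. It suffices to serve the relevant conflicts within $T$. Indeed, any other conflict $e$ has a witness of length at most $|e|/3$. That witness is relevant, so $e$ is served within $2t+T/3\le T$.

The relevant conflicts occupy $O(k^2/\delta)$ levels, so they have at most $Q=O(k^4/\delta)$ types. Starting from $R=\emptyset$, run the following procedure.

1. Enumerate all sets $F$ of at most $B$ edges between $W(R)$ and $C(R)$. If one serves all relevant conflicts within $T$, output it and stop.
2. Otherwise, if $|R|<Q$, choose for each such $F$ a relevant conflict $e_F$ that it fails to serve, and recurse on $R\cup\{e_F\}$.

Follow the branch that always takes the set $F$ of Lemma 8. By Lemma 9, each conflict inserted on this branch has a new type. So the procedure succeeds by depth $Q$. Each node has $2^{(kr/\varepsilon)^{O(1)}}$ children, and we obtain the following.

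**Theorem 10.** *Let $r\ge3$ be an integer and $0<\varepsilon\le1$. In time $2^{(kr/\varepsilon)^{O(1)}}n^{O(1)}$ one can find $O(\varepsilon^{-2}k^{1+1/r}\log(kr/\varepsilon))$ edges that give dilation at most $(1+\varepsilon)(rt+r-1)$.*

For an unweighted graph metric and a fixed integer $t$, distances are integers. Taking $\varepsilon<1/T_r$ then gives dilation at most $rt+r-1$.

## 5 ETH-hardness of Improving the Trade-off

A 2-CSP instance has $m$ variables over an alphabet $\Sigma$ and a multiset of constraints, each on two distinct variables. We use the following form of a theorem of Guruswami, Lin, Ren, Sun and Wu [15].

**Proposition 11.** *Assume ETH, and put $p=2^{-(\log m)^{2/3}}$. There are constants $\eta>0$ and $D$ such that the following holds for every computable $f$. Consider instances in which each variable occurs in between $1$ and $D$ constraints. No algorithm running in time $f(m)|\Sigma|^{O(pm)}$ distinguishes satisfiable instances from those in which every assignment violates at least an $\eta$ fraction of the constraints.*

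The theorem in [15] concerns instances with $O(m)$ constraints and excludes the larger exponent $m/2^{\omega(\sqrt{\log m}\log\log m)}$; see [4] for a further improvement. The degree bound follows from the standard expander replacement [19], which changes the size and gap by constant factors.

Throughout the section $N=\lfloor m^{1/3}\rfloor$, and $m$ is large.

### 5.1 Percolation in Test Graphs

Fix constants $q\ge1$ and $0<\beta<1$. A *test graph* is a nonempty simple graph $L$ in which each edge carries a set of at most $q$ *colors* from $[N]$, and

- $L$ has at most $N^2$ vertices and at most $N^2$ edges;
- $|E(L)|\ge N^\beta|V(L)|$;
- for every color, each vertex set $X$ spans at most $q|X|$ edges carrying that color.

For $P\subseteq[N]$, let $L[P]$ be the spanning subgraph consisting of the edges whose colors all lie in $P$. A *$p$-random* set contains each color independently with probability $p$. All asymptotic estimates below are uniform over test graphs.

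The proof of the next lemma uses Tomon's $\alpha$-maximal subgraphs [22] and the technique of merging large components by sprinkling (see [1]).

**Lemma 12.** *Every test graph $L$ admits a map $P\mapsto X(P)$ with the following properties. Each $X(P)$ is empty or is the vertex set of a connected subgraph of $L[P]$ with at least two vertices. For independent $p$-random sets $P,P',Q$, with probability $1-o(1)$ the graph $L[Q]$ contains a possibly trivial path from $X(P)$ to $X(P')$.*

*Proof.* Put $\alpha=\beta/4$. Replace $L$ by an induced subgraph maximizing $|E|/|V|^{1+\alpha}$. Suppose it has $n_0$ vertices and $\Delta n_0$ edges. Then $n_0\ge\Delta\ge N^{\beta/2}$. By maximality, a set of $bn_0$ vertices

- spans at most $b^{1+\alpha}\Delta n_0$ edges, and
- meets at least $\big(1-(1-b)^{1+\alpha}\big)\Delta n_0\ge b\Delta n_0$ edges.

Let $\ell=O(\log\log N)$ be the least integer with $(1+\alpha)^{-\ell}\ln(N^2)\le0.1$. Put
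$$\delta=\alpha/10,\qquad s=\lfloor N^{\beta/4}\rfloor,\qquad h=2q\ell,\qquad\pi=p^h,\qquad\theta=\pi/4.$$
Our choice of $p$ gives $\pi=N^{-o(1)}$. Call a path *short* if it has at most $2\ell$ edges. A short path carries at most $h$ colors.

We use the following growth estimate for numbers $b_j\in[1/n_0,1]$:
$$b_{j+1}^{1+\alpha}\ge e^{-\delta}b_j\ \text{ for all }0\le j<\ell\quad\Longrightarrow\quad b_\ell\ge0.8.\tag{4}$$
Indeed, iterating gives $\ln(1/b_\ell)\le\delta/\alpha+(1+\alpha)^{-\ell}\ln n_0\le0.2$.

Let $Z$ be any set of at most $s$ colors. Obtain $L-Z$ by deleting the edges that carry a color of $Z$. This deletes at most $qsn_0=o(\theta\Delta n_0)$ edges.

*Claim A. Some ball of radius $\ell$ in $L-Z$ has at least $0.8n_0$ vertices.*

Suppose not. Grow balls around any vertex, and let $b_jn_0$ be the size of the ball of radius $j$. By (4), some $j<\ell$ has $b_{j+1}^{1+\alpha}<e^{-\delta}b_j$. Delete the ball of radius $j$. The edges removed lie inside the next ball, so there are at most $e^{-\delta}\Delta$ of them per deleted vertex. Repeat in the remaining graph until it is empty. This shows that $L-Z$ has at most $e^{-\delta}\Delta n_0$ edges, whereas it has $(1-o(1))\Delta n_0$.

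*Claim B. Any two sets of at least $\theta n_0$ vertices are joined by a short path in $L-Z$.*

Let $b_jn_0$ be the size of the $j$-neighborhood of one such set in $L-Z$. The edges of $L-Z$ meeting this neighborhood lie inside the next one. Hence
$$b_{j+1}^{1+\alpha}\Delta n_0\ge b_j\Delta n_0-qsn_0\ge e^{-\delta}b_j\Delta n_0.$$
By (4), the $\ell$-neighborhoods of both sets have at least $0.8n_0$ vertices, so they intersect.

*A large component exists.* We greedily choose $\lceil n_0^2/2\rceil$ short paths, for distinct ordered pairs of distinct vertices. Call a color *full* once it occurs on at least $hn_0^2/s$ chosen paths. At most $s$ colors are ever full. By Claim A, at least $0.64n_0^2-n_0$ ordered pairs have a short path avoiding them, so the next path can always be chosen without full colors. In the end, each color occurs on at most $2hn_0^2/s$ chosen paths.

Let $Y$ count the chosen paths contained in $L[P]$. Paths with disjoint color sets survive independently, so
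$$\mathbb EY\ge\pi n_0^2/2,\qquad\operatorname{Var}Y\le2h^2n_0^4/s.$$
By Chebyshev's inequality, $Y\ge\theta n_0^2$ except with probability at most $32h^2/(s\pi^2)=o(1)$. In that case some vertex starts at least $\theta n_0$ surviving paths. Let $X(P)$ be a component of $L[P]$ with at least $\theta n_0\ge2$ vertices if there is one, and the empty set otherwise.

*Large components merge.* Condition on $P,P'$ with $X(P)$ and $X(P')$ nonempty. Applying Claim B repeatedly gives $\lfloor s/h\rfloor$ short paths between these sets, with pairwise disjoint color sets. The probability that none survives in $L[Q]$ is at most $(1-\pi)^{\lfloor s/h\rfloor}=o(1)$. ∎

Given sets of variables $\Omega_1,\dots,\Omega_N$ and a variable $\omega$, write $L_\omega=L[\{i:\omega\in\Omega_i\}]$.

**Lemma 13.** *Given an instance as in Proposition 11, one can find sets $\Omega_1,\dots,\Omega_N$ of at most $4pm$ variables each, in time bounded by a computable function of $m$, such that the following holds.*

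*For every test graph $L$, one can choose a component $K_\omega$ of each $L_\omega$ so that, for more than a $1-\eta$ fraction of the constraints $\omega\omega'$, the components $K_\omega$ and $K_{\omega'}$ each contain an edge and share a vertex.*

*Proof.* For every variable draw independent $p$-random sets $P_\omega,Q_\omega$. Put $\Omega_i=\{\omega:i\in P_\omega\cup Q_\omega\}$. By Chernoff's bound, all sizes are at most $4pm$ with probability $1-o(1)$.

Fix $L$ and orient the constraints arbitrarily. Let $K_\omega$ be the component of $L_\omega$ containing $X(P_\omega)$, or any component if this set is empty. Call $\omega\omega'$ *good* if the event of Lemma 12 holds for $(P_\omega,P_{\omega'},Q_\omega)$. For a good constraint, $K_\omega$ contains a vertex of $X(P_{\omega'})\subseteq V(K_{\omega'})$, as required.

The expected fraction of constraints that are not good is $o(1)$. Changing one pair $(P_\omega,Q_\omega)$ changes this fraction by at most $2D/m$. By McDiarmid's inequality, it reaches $\eta$ with probability $2^{-\Omega(m)}$.

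Up to renaming vertices, there are $2^{O(N^2\log N)}=2^{o(m)}$ test graphs. A union bound shows that suitable sets exist. The property depends only on the constraint graph, so exhaustive search finds them. ∎

### 5.2 The Construction

Fix integers $r\ge1$ and $t\ge2r+7$, and fix $0<\varepsilon<1$. Put
$$\nu=r+1,\qquad\lambda=\Big\lfloor\frac{t-2\nu-1}{4}\Big\rfloor,\qquad\mu=2\lambda+1,\qquad T=(r+1)(t-2r-5).$$
Since $\mu\ge(t-2r-4)/2$, these numbers satisfy
$$2\lambda+2\nu+\mu\le t,\qquad T+1<(2r+2)\mu,\qquad T<\nu t.\tag{5}$$

Apply Lemma 13 with $q=2r+2$ and $\beta=\varepsilon/2$. By exhaustive search, find a graph $H$ on $[N]$ with girth at least $2r+2$ and $\gamma_r(N)$ edges. By maximality, $H$ is connected.

A *label* of $i\in[N]$ is an assignment to $\Omega_i$ that satisfies all constraints inside $\Omega_i$. We call $i$ its *owner*. Labels of $i$ and $j$ are *consistent* if they agree on $\Omega_i\cap\Omega_j$. We build an unweighted graph $\Gamma$ and a spanning subgraph $G$ from three kinds of pieces.

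- **Skeleton.** Create a vertex $a_i$ for each $i\in[N]$. For each $e=ij\in E(H)$, join $a_i$ to $a_j$ by a path with $\mu$ edges. All its edges except the middle one belong to $G$.
- **Tethers.** Create a *label vertex* $x_{i,\sigma}$ for each label $\sigma$ of $i$. Join it to $a_i$ by a path with $\nu$ edges, none of them in $G$. Bridge each of these edges by a new path with $t$ edges, all in $G$. Within $G$, the tether is thus a path of length $\nu t$.
- **Wires.** For each $e=ij\in E(H)$ and consistent labels $\sigma,\tau$ of $i,j$, join $x_{i,\sigma}$ to $x_{j,\tau}$ by a path with $\mu$ edges, all in $G$. This is a *wire over $e$*.

The metric is $d_\Gamma$, and the budget is $k=N$. The instance has size $m^{O(1)}|\Sigma|^{O(pm)}$.

**Lemma 14.** *If the 2-CSP is satisfiable, then the constructed instance is a yes-instance.*

*Proof.* Restrict a satisfying assignment to each $\Omega_i$ to get a label $\sigma_i$. Add the $N$ edges $a_ix_{i,\sigma_i}$, each of length at most $\nu$. The tether edges are served by their bridges. The middle edge of the skeleton path for $ij$ is served through $a_i$, $x_{i,\sigma_i}$, $x_{j,\sigma_j}$ and $a_j$, with length at most $2\lambda+2\nu+\mu\le t$. All other edges of $\Gamma$ belong to $G$. ∎

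### 5.3 Decoding a Small Solution

**Lemma 15.** *Suppose $G+F$ has dilation at most $T$ and $|F|\le\gamma_r(N)/N^\varepsilon$. Then some assignment satisfies more than a $1-\eta$ fraction of the constraints.*

*Proof.* We extract a test graph from $F$ and apply Lemma 13. We may assume that $F$ is disjoint from $E(G)$.

*Crossings.* Project $\Gamma$ onto the skeleton. Each tether, including its label vertex, goes to its vertex $a_i$. Each wire over $e$ goes onto the skeleton path of $e$. Every edge maps to an edge or a vertex. Fix a shortest $\Gamma$-path for each edge of $F$, so that paths in $G+F$ also project to walks. Say that a path *crosses $e$* each time its projection uses the middle edge of $e$.

For $e\in E(H)$, let $\Pi_e$ be a shortest path in $G+F$ between the ends of the middle edge of $e$. Its projection, together with that edge, is a closed walk $C_e$ of length at most $T+1$. By (5), this is less than the girth of the skeleton. So $C_e$ uses every edge an even number of times, and $\Pi_e$ crosses $e$ an odd number of times.

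Split $\Pi_e$ into edges of $F$ and maximal subpaths in $G$. Choose a piece $W_e$ that crosses $e$ an odd number of times. Discard $e$ if $W_e$ is an edge of $F$, or if an endpoint of $F$ is an inner vertex of a wire over $e$. An edge of $F$ of length at most $T$ crosses at most $T$ edges of $H$. So at most $(T+2)|F|$ edges are discarded, and at least $|E(H)|/2$ remain.

*Marked labels.* For each endpoint of $F$ outside the skeleton, mark labels as follows. If it lies in a tether, including the label vertex, mark that label. If it is an inner vertex of a wire, mark both ends of the wire. At most $4|F|$ labels are marked.

Let $e$ be a remaining edge. The path $W_e$ lies in $G$ and meets a wire. Its length is less than $\nu t$, so it cannot reach the skeleton. Both its ends are therefore endpoints of $F$. It contains a whole wire over $e$, since it cannot end inside one.

Trim $W_e$ to the part between its first and last label vertices. The result is a concatenation of wires joining two distinct marked labels, and it still crosses $e$ an odd number of times. By (5), it has at most $2r+1$ wires.

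Create an edge between these two marked labels. Its colors are the owners of all labels on the trimmed path, so there are at most $2r+2$ of them. Doing this for every remaining $e$ gives a multigraph on the marked labels.

*Color classes are sparse.* Fix a color $l$, and suppose the edge created for $e$ carries it. The closed walk $C_e$ passes through $a_l$ and has length less than $(2r+2)\mu$. So every $a_i$ on it has $i$ within distance $r$ of $l$ in $H$.

The ball of radius $r$ around $l$ induces a tree in $H$. The trimmed path projects to a walk in this tree that uses $e$ an odd number of times. Hence $e$ lies on the tree path from $l$ to the owner of one of the two end labels. Each such tree path has at most $r$ edges. It follows that any set $X$ of marked labels spans at most $r|X|$ edges carrying $l$.

Every edge at a label carries the owner of that label as a color. So edge multiplicities are at most $2r$. Keep one edge from each parallel class, and call the result $L$. Then
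$$|V(L)|\le4|E(H)|/N^\varepsilon,\qquad|E(H)|/(4r)\le|E(L)|\le|E(H)|.$$
For large $N$, this makes $L$ a test graph.

*The assignment.* Consider an edge of $L_\omega$. All labels on its trimmed path assign a value to $\omega$, and consecutive labels are consistent. So its two ends give $\omega$ the same value.

Take the components $K_\omega$ of Lemma 13. If $K_\omega$ contains an edge, give $\omega$ the common value of its labels. Assign the other variables arbitrarily. Suppose $K_\omega$ and $K_{\omega'}$ each contain an edge and share a label. That label assigns both variables their chosen values, and it satisfies every constraint between them. By Lemma 13, this covers more than a $1-\eta$ fraction of the constraints. ∎

Suppose an FPT algorithm always finds such a set $F$ on yes-instances. Run it on the constructed instance for its allotted time, and check the output. By Lemmas 14 and 15, this distinguishes the two cases of Proposition 11 in time $f(m)|\Sigma|^{O(pm)}$ for a computable $f$. Bounded values of $m$ are handled by brute force. We have proved our main lower bound.

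**Theorem 16.** *Assume ETH. Fix integers $r\ge1$ and $t\ge2r+7$, and fix $\varepsilon>0$. No FPT algorithm finds, on every yes-instance of Dilation $t$-Augmentation, at most $\gamma_r(k)/k^\varepsilon$ edges that give dilation at most $(r+1)(t-2r-5)$. This holds even when the metric is that of an unweighted graph $\Gamma$ and $G$ is a subgraph of $\Gamma$.*

Take $r=\lfloor t/4\rfloor$ and use $\gamma_r(k)=\Omega(k^{1+1/(2r)})$. This shows that the quadratic loss in Theorem 3 is necessary.

**Corollary 17.** *Assume ETH. For every integer $t\ge14$, no FPT algorithm guarantees dilation $t^2/8-5t/4$ with $O(k^{1+1/t})$ edges. In particular, none guarantees dilation $O(t)$ with $O(k)$ edges for all $t$.*

## 6 W[1]-hardness below Factor Three

The restriction $r\ge3$ in Theorem 10 is necessary. We show this using a theorem of Karthik, Laekhanukit and Manurangsi [16]: for every computable $h$, unless FPT = W[1], no FPT algorithm distinguishes Set Cover instances with a cover of size $\kappa$ from those with no cover of size $h(\kappa)$.

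Fix an integer $t\ge8$ and put $\lambda=\lfloor(t-6)/2\rfloor$. Take a Set Cover instance in which every element belongs to some set, and let $N$ be an integer depending on $\kappa$. Construct $\Gamma$ and $G$ as follows.

- Create a vertex $z$. For every $i\in[2N]$ and every set $A$ of the instance, create a vertex $s_{i,A}$. Attach it to $z$ by a tether as in Section 5.2, with $\nu=3$.
- For $1\le i\le N<j\le2N$ and each element $\omega$, create *terminals* $u_{ij\omega}$ and $v_{ij\omega}$. They are adjacent in $\Gamma$ but not in $G$.
- For every $A\ni\omega$, add *legs* from $u_{ij\omega}$ to $s_{i,A}$ and from $v_{ij\omega}$ to $s_{j,A}$. Each is a path with $\lambda$ edges, all in $G$.

*Block $(i,j)$* consists of the terminals with indices $i,j$ and the inner vertices of their legs. Put $k=2N\kappa$.

Given a cover of size $\kappa$, add $zs_{i,A}$ for every $i$ and every $A$ in the cover. Each terminal pair then has distance at most $2\lambda+6\le t$. So we have a yes-instance.

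**Lemma 18.** *Suppose there is no cover of size at most $2|F|$. Then $G+F$ has dilation at least $4\lambda$. If also $|F|<N^2/2$, its dilation is at least $6\lambda$.*

*Proof.* For each endpoint of $F$ other than $z$, mark one set. Mark $A$ if the endpoint is $s_{i,A}$, or is an inner vertex of its tether or of one of its legs. If the endpoint is a terminal, mark any set containing its element. Some element $\omega$ lies in no marked set.

Consider a path in $G+F$ from $u_{ij\omega}$ to $v_{ij\omega}$ of length less than $6\lambda$. It starts along a leg to some $s_{i,A}$ with $A$ unmarked. It cannot traverse the tether of $s_{i,A}$, whose length in $G$ is $3t$. So it follows a second whole leg to a terminal $u'$. Symmetrically, it ends with two whole legs, from a terminal $v'$ through some $s_{j,A'}$. These two parts are disjoint, which proves the first assertion.

If $|F|<N^2/2$, choose $(i,j)$ so that its block contains no endpoint of $F$. The middle part of the path, from $u'$ to $v'$, has length less than $2\lambda$. Distinct terminals at $\Gamma$-distance less than $2\lambda$ form an adjacent pair. So $u'$ and $v'$ are adjacent in $\Gamma$, and both lie in block $(i,j)$.

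Their distance in $G$ is at least $2\lambda$, so the middle part uses an edge of $F$. Its initial or final subpath in $G$ is shorter than $\lambda$. That subpath ends at an endpoint of $F$ inside block $(i,j)$, a contradiction. ∎

For the first part of the next theorem, choose $N$ with $N^2/2>(2N\kappa)^{2-\varepsilon}$ and take $h(\kappa)=N^2$. For the second, take $N=1$ and $h(\kappa)=2g(2\kappa)$. The second part recovers the lower bound of [7] in our model.

**Theorem 19.** *Assume FPT $\ne$ W[1]. Fix an integer $t\ge8$, a number $\varepsilon>0$ and a computable function $g$. Even in unweighted graph metrics, no FPT algorithm guarantees dilation below $3t-21$ with $k^{2-\varepsilon}$ edges. Nor does any guarantee dilation below $2t-14$ with $g(k)$ edges.*

We can now state the whole trade-off. Let $c(\rho)$ be the infimum of the exponents $c$ for which an FPT algorithm guarantees dilation $\rho t+O(1)$ with $O(k^c)$ edges. The hidden constants may depend on $\rho$ and $c$, but not on $t$. Lemma 2 and Theorems 10, 16 and 19 give the following.

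**Corollary 20.** *Assume ETH.*

1. *If $1\le\rho<2$, then $c(\rho)=\infty$.*
2. *If $2\le\rho<3$, then $c(\rho)=2$.*
3. *If $r<\rho<r+1$ for an integer $r\ge3$, then $1+1/(2r)\le c(\rho)\le1+1/r$. The upper bound is exact whenever the girth conjecture holds for $r$, in particular for $r=3$ and $r=5$.*

## 7 Conclusion

Under ETH and the girth conjecture, an FPT algorithm needs about $k^{1+1/\lfloor\rho\rfloor}$ edges to approximate a large dilation within a factor $\rho>3$, and this many suffice. This answers the question of Buchin et al. about greedy and addresses the FPT-approximation question of Banik et al.

Three questions remain. Our polynomial-time algorithms lose either a factor $\log^2n$ in size or an additive $2t$ in dilation, and we do not know whether both losses can be avoided at once. Theorem 16 might hold under FPT $\ne$ W[1] alone. Finally, we treated fixed $r$ in the lower bound, so the best approximation factor with $O(k)$ edges is only known to be unbounded and at most $O(\log k)$.
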